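\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smin}{s_{\min}}
\newcommand{\wZ}{\widetilde Z}
\newcommand{\wA}{\widehat A}

\title{Minimax identification of linear dynamical systems\\ without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
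\maketitle

\begin{abstract}
\noindent
We find the minimax rate for estimating the matrix $A$ of the system $x_{t+1}=Ax_t+w_t$ in $\bR^d$, driven by standard Gaussian noise, from one trajectory of length $T$ and with no condition on the spectrum of $A$. For $d\ge4$, the smallest operator norm error that can be guaranteed with probability $1-\delta$ over all $\|A\|\le R$ is of order
\[
\min\Big\{R,\ (1+R^2)\sqrt{(d+\ln(1/\delta))/T}\Big\}.
\]
The rate contains no condition number and no extra logarithm, and it covers the matrices for which least squares is inconsistent. Both bounds come from splitting the log-likelihood into a bulk part and a boundary part. The factor $1+R^2$ persists for up to $d/4$ independent trajectories, and disappears for $32d$ trajectories. Our estimator remains uniformly $\sqrt T$-consistent for any noise with four moments. If the noise covariance is unknown, or if time is continuous, no uniformly consistent estimator exists.
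\end{abstract}

\tableofcontents

\section{Introduction}

We consider the problem of recovering the matrix $A\in\bR^{d\times d}$ of a linear system $x_{t+1}=Ax_t+w_t$ from an observed trajectory. The usual estimator is least squares, which for Gaussian noise is also the maximum likelihood estimator. It is consistent when $A$ is \emph{regular}, that is, when every eigenvalue outside the closed unit disc has geometric multiplicity one (cf.\ Lai and Wei \cite{LW}, Faradonbeh, Tewari and Michailidis \cite{FTM}). For an irregular matrix, such as $A=2I$ with $d\ge2$, the normalized Gram matrix degenerates, as Anderson \cite{And} noticed, and least squares is inconsistent \cite{Nie,PM,SR}. Phillips and Magdalinos \cite{PM} explained this by a forward-looking stationary process hidden behind the dominant direction. They also gave a consistent instrumental variable estimator for the case of a common explosive root.

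The finite sample theory is surveyed in \cite{TZMP}. Put $\Gamma_k=\sum_{j<k}A^j(A^j)^\top$ and $h_k=d\ln(d/\delta)+\ln\det(\Gamma_T\Gamma_k^{-1})$. For spectral radius at most one, Simchowitz, Mania, Tu, Jordan and Recht \cite{SMTJR} proved that least squares has error at most $C(h_k/(T\lambda_{\min}(\Gamma_k)))^{1/2}$ with probability $1-\delta$, whenever $T\ge Ckh_k$. They also proved a lower bound of order $\sqrt{(d+\ln(1/\delta))/T}$ for well damped systems. Jedra and Prouti\`ere \cite{JP} removed the logarithms for strictly stable matrices, at the price of a dependence on $\sum_j\|A^j\|$. Explosive regular matrices are treated in \cite{FTM} and by Sarkar and Rakhlin \cite{SR}, with constants that degenerate near the irregular ones. These works leave a basic question open: \emph{how many observations are needed when nothing is known about $A$ except a bound on its norm?} To our knowledge, it was not known whether any estimator is uniformly consistent on a ball of radius $R>1$. There was a gap for stable matrices too. If $A$ is twice the nilpotent shift, then the condition $T\ge Ckh_k$ forces $T\gtrsim d^2$ for every $k$, while the lower bound is linear in $d$.

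We answer this question. For $d\ge4$ and $\varepsilon$ smaller than a fixed fraction of $R$, the number of observations that is necessary and sufficient for accuracy $\varepsilon$ is of order
\[
(1+R^2)^2\,\frac{d+\ln(1/\delta)}{\varepsilon^2}.
\]
The upper bound is attained by an explicit estimator with no tuning parameter. The lower bound shows that strongly explosive systems can be much harder to identify than stable ones.

Our splitting of the likelihood resembles one in the work of Cialenco and Xu \cite{CX} on drift tests for the stochastic heat equation. For a Fourier mode $du=-\theta u\,dt+dw$ started at zero, they use It\^o's formula to write the log-likelihood ratio as
\begin{equation}\label{eq:CX}
\ln L(\theta_0,\theta_1)=-\frac{\theta_1^2-\theta_0^2}{2}\int_0^Tu^2(t)\,dt-\frac{\theta_1-\theta_0}{2}\big(u^2(T)-T\big).
\end{equation}
From this splitting into a bulk term and a boundary term they compute the cumulant generating function exactly, mode by mode (see also Bercu and Rouault \cite{BR}). In their stable setting the random boundary term affects only constants. In Theorem~\ref{th:imposs}(ii) we use that the bulk term in \eqref{eq:CX} does not see the sign of $\theta$, so that all of the instability sits in the boundary term. For the upper bound we condition our boundary term away. What remains is a Gaussian Markov field, to which we apply the coding method of Besag \cite{Bes} and Besag and Moran \cite{BM}: the state is regressed on \emph{both} of its neighbors in time. For the lower bound we construct a prior under which the boundary term carries no information about a large part of $A$. The remaining information is read off from the cumulant generating function of the bulk.

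The sections are arranged as follows. Section~\ref{sec:setting} describes the model and the splitting of the likelihood. Section~\ref{sec:ident} defines the minimax error and the estimator, and states the results. The proofs are in Section~\ref{sec:proofs}. The Appendix collects the known results that we use and proves two auxiliary lemmas.

Some questions remain. We do not determine the dependence on large $R$ when $d\le3$, or when the number of trajectories lies between $d/4$ and $32d$. For non-Gaussian noise our bound loses a factor $\sqrt d$ and is polynomial in $1/\delta$. Finally, our rates are worst-case rates, and the optimal rate at each individual matrix is not addressed.

\section{Mathematical Setting}\label{sec:setting}

We observe $N\ge1$ independent trajectories of
\begin{equation}\label{eq:model}
x_{t+1}=Ax_t+w_t,\qquad t=0,\dots,T-1,\qquad x_0=0,
\end{equation}
and denote the law of the observations by $\bP_A$. Unless stated otherwise, the $w_t$ are independent $\mathcal N(0,I)$ vectors in $\bR^d$. Any known nonsingular noise covariance is reduced to this case by a change of coordinates.

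We write $|\cdot|$ for the Euclidean norm. For a matrix, $\|\cdot\|$, $\|\cdot\|_F$ and $\smin$ are the operator norm, the Frobenius norm and the smallest singular value. A \emph{standard} matrix has independent $\mathcal N(0,1)$ entries. The letters $c,C$ denote positive absolute constants, and $a\asymp b$ means $cb\le a\le Cb$.

\subsection{Bulk and boundary parts of the likelihood}

Put
\[
Q=I+A^\top A,\qquad K=Q^{-1/2}AQ^{-1/2},\qquad \tilde x_t=Q^{1/2}x_t,\qquad g_t=Q^{-1/2}(w_{t-1}-A^\top w_t).
\]
The density of one trajectory is $(2\pi)^{-dT/2}e^{-H/2}$, where $H=\sum_{t<T}|x_{t+1}-Ax_t|^2$. Expanding the squares gives the discrete counterpart of \eqref{eq:CX},
\begin{equation}\label{eq:split}
H=\Big\{\sum_{t=1}^{T-1}x_t^\top Qx_t-2\sum_{t=1}^{T-2}x_{t+1}^\top Ax_t\Big\}+\Big\{|x_T|^2-2x_T^\top Ax_{T-1}\Big\}.
\end{equation}
Let $J$ be the $(T-1)\times(T-1)$ matrix with ones next to the diagonal and zeros elsewhere.

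\begin{proposition}\label{prop:bulk}
For every $A\in\bR^{d\times d}$ the following hold.
\begin{enumerate}[(i)]
\item $\|K\|\le1$, and $\tilde x_t=K\tilde x_{t-1}+K^\top\tilde x_{t+1}+g_t$ for $1\le t\le T-1$.
\item Suppose that $\mathcal T\subset\{1,\dots,T-1\}$ contains no two consecutive integers. Then the $g_t$, $t\in\mathcal T$, are independent $\mathcal N(0,I)$ vectors, and they are independent of $(x_s)_{s\notin\mathcal T}$.
\item Suppose that $A=aO$ with $O$ symmetric and orthogonal. Then $x_T\sim\mathcal N(0,\gamma I)$, where $\gamma=\sum_{t<T}a^{2t}$. Given $x_T$, the density of $\mathbf x=(x_1,\dots,x_{T-1})$ is proportional to
\[
\exp\Big(-\tfrac12\,\mathbf x^\top\big((1+a^2)I-aJ\otimes O\big)\mathbf x+a\,x_{T-1}^\top Ox_T\Big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both $AQ^{-1/2}$ and $Q^{-1/2}$ are contractions, so $\|K\|\le1$. By \eqref{eq:model},
\[
Qx_t-Ax_{t-1}-A^\top x_{t+1}=w_{t-1}-A^\top w_t.
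\]
Multiplying by $Q^{-1/2}$ gives (i). Completing the squares in \eqref{eq:split}, we see that $H$ equals $\sum_{t\in\mathcal T}|\tilde x_t-K\tilde x_{t-1}-K^\top\tilde x_{t+1}|^2$ plus a function of $(x_s)_{s\notin\mathcal T}$. This gives (ii). For (iii), use $x_T=\sum_{t<T}A^{T-1-t}w_t$, and \eqref{eq:split} with $Q=(1+a^2)I$.
\end{proof}

\section{System Identification}\label{sec:ident}

\subsection{Formulation of the problem}

Fix $\delta\in(0,1)$, and put $m=d+\ln(1/\delta)$.

\begin{definition}
The \emph{minimax error} on the ball of radius $R>0$ is the infimum $\varepsilon^*$ of all $\varepsilon>0$ for which some estimator $\bar A$ satisfies
\[
\sup_{\|A\|\le R}\bP_A\big(\|\bar A-A\|>\varepsilon\big)\le\delta .
\]
\end{definition}

Proposition~\ref{prop:bulk} suggests the following estimator. Put $n=N\lfloor T/4\rfloor$. Let $Z_-$, $Y$ and $Z_+$ be the $n\times d$ matrices with rows $x_{4j+1}^\top$, $x_{4j+2}^\top$ and $x_{4j+3}^\top$ respectively, where $0\le j<\lfloor T/4\rfloor$ and all trajectories are used. Regress $Y$ on $Z=(Z_-\ \ Z_+)$:
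\[
\widehat B=\begin{pmatrix}\widehat B_-\\ \widehat B_+\end{pmatrix}=(Z^\top Z)^{-1}Z^\top Y,\qquad
\widehat\Sigma=\frac{(Y-Z\widehat B)^\top(Y-Z\widehat B)}{n-2d}.
\]
The matrices $\widehat B_+$ and $\widehat\Sigma$ estimate $AQ^{-1}$ and $Q^{-1}$. We therefore define the \emph{two-sided estimator}
\begin{equation}\label{eq:est}
\wA=\widehat B_+\widehat\Sigma^{-1}.
\end{equation}
If one of the inverses does not exist, we set $\wA=0$.

\subsection{Statement of main results}

\subsubsection{One or a few trajectories}

The first result is a bound that holds for every matrix.

\begin{theorem}\label{th:upper}
Let $A\in\bR^{d\times d}$ be arbitrary, and let $n\ge700m$. With probability at least $1-\delta$,
\[
\big\|Q^{-1/2}(\wA-A)Q^{-1/2}\big\|\le30\sqrt{m/n},
\]
and hence $\|\wA-A\|\le30(1+\|A\|^2)\sqrt{m/n}$.
\end{theorem}

Our main result says that this bound is optimal in all parameters simultaneously. It includes the case of a single trajectory whenever $d\ge4$.

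\begin{theorem}\label{th:main}
Let $1\le N\le d/4$ and $\delta\le1/8$. For all $T\ge1$ and $R>0$,
\[
\varepsilon^*\asymp\min\Big\{R,\ (1+R^2)\sqrt{\frac{m}{NT}}\Big\}.
\]
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{th:upper} works for arbitrary initial states that are independent of the noise. It therefore covers $x_{t+1}=Ax_t+Bu_t+w_t$ with observed independent $\mathcal N(0,I)$ inputs $u_t$. Indeed, the pair $(x_t,u_t)$ solves \eqref{eq:model} with matrix $\left(\begin{smallmatrix}A&B\\0&0\end{smallmatrix}\right)$ and noise $(w_t,u_{t+1})$.
\end{remark}

\begin{remark}
The faster rates that least squares has at particular matrices can be kept. Suppose $\|A\|\le R$, and put $r=30(1+R^2)\sqrt{m/n}$. Output the least squares estimate $\wA_{\rm LS}$ if $\|\wA_{\rm LS}-\wA\|\le2r$, and output $\wA$ otherwise. On the event of Theorem~\ref{th:upper}, the error is at most $\min\{\|\wA_{\rm LS}-A\|,3r\}$.
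\end{remark}

\subsubsection{Many trajectories}

The factor $1+R^2$ disappears once the number of trajectories is a large multiple of the dimension. A transition at $N\asymp d$ was found earlier for the prediction risk by Tu, Frostig and Soltanolkotabi \cite{TFS}.

\begin{theorem}\label{th:many}
Let $N\ge32d$ and $N(T-1)\ge40m$. There is an estimator $\check A$ such that, for every $A\in\bR^{d\times d}$,
\[
\bP_A\Big(\|\check A-A\|>52\sqrt{m/(N(T-1))}\Big)\le\delta.
\]
If in addition $d\ge2$ and $\delta\le1/8$, then $\varepsilon^*\asymp\min\{R,\sqrt{m/(NT)}\}$.
\end{theorem}

\subsubsection{The role of the assumptions}

Uniform $\sqrt T$-consistency does not depend on the noise being Gaussian.

\begin{theorem}\label{th:general}
Let $N=1$. Suppose that the $w_t$ are i.i.d.\ with mean zero and covariance $I$, and that $\bE\langle u,w_0\rangle^4\le\kappa^2|u|^4$ for all $u\in\bR^d$. Put $\eta=\kappa d/\sqrt{\delta n}$. If $\eta\le c$, then for every $A$, with probability at least $1-\delta$,
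\[
\big\|Q^{-1/2}(\wA-A)Q^{-1/2}\big\|\le C\eta .
\]
\end{theorem}

On the other hand, both the knowledge of the noise covariance and the discreteness of time are essential.

\begin{theorem}\label{th:imposs}
Let $d\ge2$ and $N=1$. Let the horizon $T$ and the estimator $\bar A$ be arbitrary.
\begin{enumerate}[(i)]
\item Suppose that $w_t\sim\mathcal N(0,\Sigma)$ with $\Sigma$ unknown, and let $a>1$. There are $A$ and $\Sigma$, with $\|A\|\le a$ and $a^{-2}I\preceq\Sigma\preceq I$, for which $\|\bar A-A\|\ge(a-a^{-1})/2$ with probability at least $1/4$.
\item Suppose that the solution of $dX=AX\,dt+dW$, $X_0=0$, is observed on $[0,T]$, and let $a>0$. There is $A$, with $\|A\|\le a$, for which $\|\bar A-A\|\ge a$ with probability at least $1/4$.
\end{enumerate}
\end{theorem}

Part (ii) complements the consistency theorem of Basak and Lee \cite{BL}, which holds under a nondegeneracy condition on the unstable part of $A$.

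\section{Proofs of the main results}\label{sec:proofs}

\subsection{Upper bounds: proofs}

Put $\wZ_\pm=Z_\pm Q^{1/2}$, $\wZ=(\wZ_-\ \ \wZ_+)$ and $\nu=n-2d$. Let $G$ be the $n\times d$ matrix with rows $g_{4j+2}^\top$. By Proposition~\ref{prop:bulk}(i),
\begin{equation}\label{eq:reg}
YQ^{1/2}=\wZ_-K^\top+\wZ_+K+G .
\end{equation}
Let $P$ be the orthogonal projection of $\bR^n$ onto the range of $\wZ$, and put $S=G^\top(I-P)G/\nu$. We begin with a deterministic estimate.

\begin{lemma}\label{lem:det}
If $\smin(\wZ)>0$ and $S$ is invertible, then
\[
\big\|Q^{-1/2}(\wA-A)Q^{-1/2}\big\|\le\|S^{-1}\|\Big(\frac{\|PG\|}{\smin(\wZ)}+\|S-I\|\Big).
\]
\end{lemma}

\begin{proof}
The matrix $\widehat K=Q^{-1/2}\widehat B_+Q^{1/2}$ is the lower block of $(\wZ^\top\wZ)^{-1}\wZ^\top YQ^{1/2}$. By \eqref{eq:reg}, $\widehat K-K$ is the lower block of $(\wZ^\top\wZ)^{-1}\wZ^\top PG$. Thus $\|\widehat K-K\|\le\|PG\|/\smin(\wZ)$. Equation \eqref{eq:reg} also gives $Q^{1/2}\widehat\Sigma Q^{1/2}=S$. Hence
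\[
Q^{-1/2}(\wA-A)Q^{-1/2}=\widehat KS^{-1}-K=\big(\widehat K-K+K(I-S)\big)S^{-1},
\]
and it remains to use $\|K\|\le1$.
\end{proof}

The Gram matrix of an explosive trajectory is exponentially large in some directions. The next lemma bounds it from below without requiring any upper bound.

\begin{lemma}\label{lem:smooth}
Let $M$ be a deterministic $n\times p$ matrix with $n\ge2p$, and let $G'$ be a standard matrix of the same size. For $s>0$,
\[
\bP\big(\smin(M+G')<\sqrt{n-p}-\sqrt p-s\big)\le e^{-s^2/2}.
\]
\end{lemma}

\begin{proof}
Choose an $n\times(n-p)$ matrix $U$ with orthonormal columns such that $U^\top M=0$. Then $\smin(M+G')\ge\smin(U^\top G')$, and $U^\top G'$ is standard. Apply Theorem~\ref{th:DS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Put $s=\sqrt{2\ln(4/\delta)}$ and $h=\sqrt{2d}+\sqrt d+s$. Then $h\le5\sqrt m$, and $\zeta:=h/\sqrt\nu\le1/5$ because $\nu\ge698m$.

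First apply Proposition~\ref{prop:bulk}(ii), in each trajectory, to the times $4j+1$ and $4j+3$. Together with part (i), it gives
\begin{equation}\label{eq:design}
\wZ=M+G',
\end{equation}
where $G'$ is a standard $n\times2d$ matrix independent of $M$. By Lemma~\ref{lem:smooth}, $\smin(\wZ)\ge(1-\zeta)\sqrt\nu$ with probability at least $1-\delta/4$. Also, $\wZ$ has rank $2d$ almost surely.

Next apply Proposition~\ref{prop:bulk}(ii) to the times $4j+2$. It shows that $G$ is standard and independent of $\wZ$. Given $\wZ$, choose orthonormal bases of the ranges of $P$ and $I-P$. In these bases, $PG$ and $(I-P)G$ are standard matrices of sizes $2d\times d$ and $\nu\times d$. By Theorem~\ref{th:DS}, with probability at least $1-3\delta/4$,
\[
\|PG\|\le\zeta\sqrt\nu,\qquad(1-\zeta)^2I\preceq S\preceq(1+\zeta)^2I .
\]
On the intersection of the two events, the bound of Lemma~\ref{lem:det} is at most
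\[
\frac1{(1-\zeta)^2}\Big(\frac{\zeta}{1-\zeta}+2\zeta+\zeta^2\Big)\le5.4\,\zeta\le30\sqrt{m/n}.
\]
The last assertion follows from $\|Q\|=1+\|A\|^2$.
\end{proof}

For general noise the conditional independence is lost. We replace it by projecting out the boundary term on each of many time blocks. The following variance bound is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:var}
Under the assumptions of Theorem~\ref{th:general}, let $y$ be a random vector in $\bR^n$ whose entries are linear forms in $w_0,\dots,w_{T-1}$. For every unit vector $u\in\bR^d$,
\[
\operatorname{Var}\langle y,Gu\rangle\le2\kappa^2\,\bE|y|^2 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:general}]
Identity \eqref{eq:reg} and Lemma~\ref{lem:det} are algebraic, so they remain valid. The first and second moments of $(\wZ,G)$ are the same as for Gaussian noise. Note that $\kappa\ge1$.

\emph{Step 1: the projection.} Let $b=\lceil C_1\kappa^2m\rceil$, where $C_1$ is a large absolute constant. Split the $n$ rows into $b$ consecutive blocks of $L=\lfloor n/b\rfloor$ rows, with fewer than $b$ rows left over. By the Cayley--Hamilton theorem, the space
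\[
\mathcal S=\big\{(\tr(A^{4i}B))_{0\le i<L}:\ B\in\bR^{d\times d}\big\}\subset\bR^L
\]
has dimension at most $d$. Let $\Pi$ be the orthogonal projection of $\bR^n$ that acts as the projection onto $\mathcal S^\perp$ in each block, and as zero on the leftover rows. It is deterministic. Since $m\le2d/\delta$,
\[
r:=\operatorname{rank}(I-\Pi)\le2bd\le C\kappa^2d^2/\delta=C\eta^2n .
\]
If the constant $c$ in the theorem is small enough, then $L\ge1$, $r\le n/2$ and $\nu\ge n/2$.

\emph{Step 2: the design.} Put $V=\wZ^\top\Pi\wZ$ and $\bar V=\bE V$. Computing second moments from \eqref{eq:design}, we get $\bar V\succeq(n-r)I\succeq nI/2$.

Consider the block that starts at row $j_0$. Within this block, the contribution of the state $x_{4j_0}$ to each column of $\wZ$ lies in $\mathcal S$, and is annihilated by $\Pi$. Hence $V=V_1+\dots+V_b$, where $V_i\succeq0$ depends only on the noise in block $i$, and the $V_i$ are i.i.d. Every linear form $\xi$ in the noise satisfies $\bE\xi^4\le3\kappa^2(\bE\xi^2)^2$, and $u^\top V_1u$ is a sum of squares of such forms. Minkowski's inequality therefore gives
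\[
\big(\bE(u^\top V_1u)^2\big)^{1/2}\le\sqrt3\,\kappa\,\bE\,u^\top V_1u .
\]
By Theorem~\ref{th:Oli} and the choice of $C_1$, we have $V\succeq\bar V/2$ with probability at least $1-\delta/4$. On this event, $\smin(\wZ)^2\ge n/4$.

\emph{Step 3: the noise.} As in the Gaussian case,
\[
\bE\,G^\top G=nI,\qquad\bE\,G^\top(I-\Pi)G=rI,\qquad\bE\,\wZ^\top\Pi G=0 .
\]
Applying Lemma~\ref{lem:var} to each matrix entry, we obtain
\begin{gather*}
\bE\|G^\top G-nI\|_F^2\le2\kappa^2d^2n,\qquad
\bE\|G^\top(I-\Pi)G-rI\|_F^2\le2\kappa^2d^2r,\\
\bE\|\bar V^{-1/2}\wZ^\top\Pi G\|_F^2\le4\kappa^2d^2 .
\end{gather*}
By Markov's inequality, with probability at least $1-3\delta/4$,
\[
\|G^\top G-nI\|\le C\eta n,\qquad\|(I-\Pi)G\|^2\le C\eta^2n,\qquad\|\bar V^{-1/2}\wZ^\top\Pi G\|^2\le C\eta^2n .
\]

\emph{Step 4: conclusion.} The range of $\wZ$ lies in the orthogonal sum of the ranges of $I-\Pi$ and $\Pi\wZ$. On the events of Steps 2 and 3, it follows that
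\[
\|PG\|^2\le\|(I-\Pi)G\|^2+\|V^{-1/2}\wZ^\top\Pi G\|^2\le C\eta^2n .
\]
Consequently, $\|S-I\|\le(2d+\|G^\top G-nI\|+\|PG\|^2)/\nu\le C\eta$, which is at most $1/2$ if $c$ is small. Lemma~\ref{lem:det} completes the proof.
\end{proof}

\subsection{Lower bounds: proofs}

The factor $R^2$ cannot come from a comparison of two fixed matrices. Indeed, put $\Delta=A-A'$. For one trajectory, the Hellinger affinity of $\bP_A$ and $\bP_{A'}$ equals
\[
\bE_{(A+A')/2}\exp\Big(-\frac18\sum_{t<T}|\Delta x_t|^2\Big)\le\det\big(I+\Delta^\top\Delta/4\big)^{-(T-1)/2},
\]
by successive conditioning on the past. Simple hypotheses are thus easy to distinguish, whatever the norms of $A$ and $A'$. We will need a prior that hides the boundary term.

\subsubsection{Cumulant generating function of the bulk}

For unit vectors $v,v'\in\bR^k$, $k\ge2$, put $\varsigma(v,v')=(1-\langle v,v'\rangle^2)^{1/2}$. The matrix $vv^\top-v'v'^\top$ has trace zero and rank at most two, and its norm is $\varsigma(v,v')$. For $a\ge2$, let $\mu_v$ be the centered Gaussian law on $(\bR^k)^{T-1}$ with inverse covariance
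\[
(1+a^2)I-aJ\otimes(I-2vv^\top).
\]

\begin{lemma}\label{lem:cgf}
Put $\beta_l=2a\cos(\pi l/T)/(1+a^2)$ and $\varsigma=\varsigma(v,v')$. For $z\in[0,1]$,
\begin{equation}\label{eq:cgf}
\ln\bE_{\mu_v}\exp\Big(z\ln\frac{d\mu_{v'}}{d\mu_v}\Big)
=-\frac12\sum_{l=1}^{T-1}\ln\Big(1+4z(1-z)\varsigma^2\frac{\beta_l^2}{1-\beta_l^2}\Big).
\end{equation}
Consequently, $\KL(\mu_v\|\mu_{v'})\le15\,T\varsigma^2/a^2$.
\end{lemma}

\begin{proof}
The eigenvalues of $J$ are $2\cos(\pi l/T)$, $1\le l\le T-1$. In an eigenbasis of $J$, the law $\mu_v$ splits into independent modes. Mode $l$ has inverse covariance $\Lambda_v=(1+a^2)(I-\beta_l(I-2vv^\top))$. Its contribution to the expectation in \eqref{eq:cgf} is the factor
\[
(\det\Lambda_v)^{(1-z)/2}(\det\Lambda_{v'})^{z/2}\det\big((1-z)\Lambda_v+z\Lambda_{v'}\big)^{-1/2}.
\]
Only a plane containing $v$ and $v'$ matters. On this plane, $I-2(1-z)vv^\top-2zv'v'^\top$ has eigenvalues $\pm q$, where $q^2=1-4z(1-z)\varsigma^2$. The factor is therefore $((1-\beta_l^2)/(1-q^2\beta_l^2))^{1/2}$, which proves \eqref{eq:cgf}. Differentiating at $z=0$ gives
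\[
\KL(\mu_v\|\mu_{v'})=2\varsigma^2\sum_{l=1}^{T-1}\frac{\beta_l^2}{1-\beta_l^2}.
\]
Each term of the sum is at most $4a^2/(a^2-1)^2\le64/(9a^2)$.
\end{proof}

\subsubsection{Hiding the boundary term}

Let $k=d-2N\ge2$. For a unit vector $v\in\bR^k$, define
\[
O_v=I_N\oplus(-I_N)\oplus(I_k-2vv^\top).
\]
The eigenvalues $1$ and $-1$ of $O_v$ have multiplicities $d-N-1$ and $N+1$. Let $\gamma$ be as in Proposition~\ref{prop:bulk}(iii). Let $S_+$ and $S_-$ be independent $N\times N$ Wishart matrices with scale $\gamma I$, and with $d-N-1$ and $N+1$ degrees of freedom respectively. Let $U$ be an independent Haar distributed orthogonal $d\times d$ matrix, and put
\[
\xi=\begin{pmatrix}S_+^{1/2}\\ S_-^{1/2}\\ 0\end{pmatrix}\in\bR^{d\times N}.
\]
Neither $U$ nor $\xi$ depends on $v$, and the last $k$ rows of $\xi$ vanish.

\begin{lemma}\label{lem:hide}
For every $v$, the matrix $U\xi$ has independent $\mathcal N(0,\gamma)$ entries and is independent of $UO_vU^\top$.
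\end{lemma}

\begin{proof}
Let $\Xi$ be a $d\times N$ matrix with independent $\mathcal N(0,\gamma)$ entries, independent of $U$. Project its columns onto the two eigenspaces of $O_v$. The two resulting Gram matrices have the joint law of $(S_+,S_-)$, so we may take them as the definition of $(S_+,S_-)$. The projections of the columns of $\xi$ then have the same Gram matrices as those of $\Xi$.

Two families of vectors with the same Gram matrix differ by an isometry. Hence $\xi=F\Xi$, where $F$ is an orthogonal matrix that commutes with $O_v$ and is a measurable function of $\Xi$. The matrix $U'=UF$ is Haar distributed and independent of $\Xi$, and
\[
(UO_vU^\top,\ U\xi)=(U'O_vU'^\top,\ U'\Xi).
\]
Given $U'$, the matrix $U'\Xi$ has the law of $\Xi$.
\end{proof}

The next lemma combines two standard testing bounds. Its proof is in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:test}
Let $k\ge2$, $D>0$ and $\delta\le1/8$, and put
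\[
\tau=\frac1{30}\min\Big\{1,\sqrt{\frac{k+\ln(1/\delta)}{D}}\Big\}.
\]
There is a finite set $\cV$ of unit vectors in $\bR^k$, depending only on $k$, $D$ and $\delta$, with the following properties.
\begin{enumerate}[(i)]
\item $\varsigma(v,v')\ge\tau$ for all distinct $v,v'\in\cV$.
\item If the laws $(P_v)_{v\in\cV}$ satisfy $\KL(P_v\|P_{v'})\le D\varsigma(v,v')^2$, then every decision rule $\bar v$ has $|\cV|^{-1}\sum_{v\in\cV}P_v(\bar v\ne v)>\delta$.
\end{enumerate}
\end{lemma}

We first record the familiar bound that comes from stable matrices (cf.\ \cite{SMTJR}).

\begin{lemma}\label{lem:stable}
For $d\ge2$, $\delta\le1/8$ and all $N,T,R$, we have $\varepsilon^*\ge c\min\{R,1,\sqrt{m/(NT)}\}$.
\end{lemma}

\begin{proof}
Put $\rho=\min\{R,1/2\}$ and $A_v=\rho vv^\top$, where $v\in\bR^d$ is a unit vector. Under $A_v$, the covariance of $x_t$ is at most $4I/3$. Thus
\[
\KL(\bP_{A_v}\|\bP_{A_{v'}})=\frac N2\sum_{t<T}\bE_{A_v}|(A_v-A_{v'})x_t|^2\le\frac43NT\rho^2\varsigma(v,v')^2 .
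\]
Apply Lemma~\ref{lem:test} with $k=d$ and $D=4NT\rho^2/3$. The matrices $A_v$, $v\in\cV$, are $\rho\tau$-separated. An estimator with error less than $\rho\tau/2$ would identify $v$, so $\varepsilon^*\ge\rho\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Upper bound.} The estimator $0$ gives $\varepsilon^*\le R$. If $n\ge700m$, then $T\ge4$ and $n\ge NT/8$, and Theorem~\ref{th:upper} gives the other term of the minimum. If $n<700m$, then $NT\le4n+3N\le2801m$. In that case $R\le C(1+R^2)\sqrt{m/(NT)}$, and there is nothing more to prove.

\emph{Lower bound.} For $R<2$ we use Lemma~\ref{lem:stable}. Now let $a=R\ge2$, and note that $k=d-2N\ge d/2\ge2$. Take $\cV$ and $\tau$ from Lemma~\ref{lem:test} with $D=15NT/a^2$.

For $v\in\cV$, put $A_v=aUO_vU^\top$. Let $P_v^{U,\xi}$ be the law $\bP_{A_v}$ conditioned on the $N$ terminal states being the columns of $U\xi$. It is given explicitly by Proposition~\ref{prop:bulk}(iii). Suppose that we draw $(U,\xi)$ and then draw the data from $P_v^{U,\xi}$. By Lemma~\ref{lem:hide}, the terminal states are independent of $A_v$ and have the correct law. Hence, given $A_v$, the data have law $\bP_{A_v}$. For every estimator $\bar A$ and every $\varepsilon$, it follows that
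\begin{equation}\label{eq:bayes}
\sup_{\|A\|\le R}\bP_A(\|\bar A-A\|>\varepsilon)\ge\bE\,\frac1{|\cV|}\sum_{v\in\cV}P_v^{U,\xi}\big(\|\bar A-A_v\|>\varepsilon\big).
\end{equation}

Fix $(U,\xi)$, and use the columns of $U$ as coordinate axes. By Proposition~\ref{prop:bulk}(iii), the first $2N$ coordinates of the trajectories are independent of the last $k$ coordinates, and their law does not depend on $v$. The last $k$ coordinates vanish at time $T$, so at times $1,\dots,T-1$ they have law $\mu_v^{\otimes N}$. Lemma~\ref{lem:cgf} gives
\[
\KL\big(P_v^{U,\xi}\,\big\|\,P_{v'}^{U,\xi}\big)\le D\varsigma(v,v')^2 .
\]
Moreover, $\|A_v-A_{v'}\|=2a\varsigma(v,v')\ge2a\tau$ for $v\ne v'$.

Let $\varepsilon<a\tau$. The rule that selects the $A_v$ closest to $\bar A$ is correct whenever the error of $\bar A$ is at most $\varepsilon$. By Lemma~\ref{lem:test}, the average in \eqref{eq:bayes} exceeds $\delta$ for every $(U,\xi)$. Therefore
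\[
\varepsilon^*\ge a\tau\ge\frac1{30}\min\Big\{R,\ R^2\sqrt{\frac{m}{30NT}}\Big\},
\]
where we used $k+\ln(1/\delta)\ge m/2$. This proves the theorem.
\end{proof}

\subsection{Many trajectories: proof}

\begin{proof}[Proof of Theorem~\ref{th:many}]
Let $X_t$ and $W_t$ be the $N\times d$ matrices whose rows are the states and the noise vectors at time $t$. Then $X_{t+1}=X_tA^\top+W_t$. Let $\mathcal G$ be the set of $t\in\{1,\dots,T-1\}$ with $\smin(X_t)\ge\sqrt N/4$. Define
\[
\check A^\top=\frac1{|\mathcal G|}\sum_{t\in\mathcal G}(X_t^\top X_t)^{-1}X_t^\top X_{t+1},
\]
and set $\check A=0$ if $\mathcal G$ is empty.

By Lemma~\ref{lem:smooth} with $s=\sqrt N/2$, the conditional probability of $t\notin\mathcal G$ given $X_0,\dots,X_{t-1}$ is at most $e^{-N/8}$. A union bound over subsets of $\{1,\dots,T-1\}$ gives
\[
\bP_A\big(|\mathcal G|\le(T-1)/2\big)\le2^{T-1}e^{-N(T-1)/16}\le e^{-N(T-1)/40}\le\delta/2 .
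\]

Next, $|\mathcal G|(\check A-A)^\top=M$, where $M=\sum_{t\in\mathcal G}(X_t^\top X_t)^{-1}X_t^\top W_t$. For unit vectors $u$ and $v$, each term of $u^\top Mv$ is conditionally centered Gaussian given the past, with variance at most $16/N$. Hence
\[
\bP_A(u^\top Mv>y)\le\exp\Big(-\frac{Ny^2}{32(T-1)}\Big),\qquad y>0 .
\]
The unit sphere has a $1/4$-net with at most $9^d$ points, and $\|M\|$ is at most twice the maximum of $u^\top Mv$ over this net. Since $2d\ln9+\ln(2/\delta)\le5.1m$, we get $\|M\|\le26\sqrt{m(T-1)/N}$ with probability at least $1-\delta/2$. This proves the first assertion. The second follows from the first, the trivial bound $\varepsilon^*\le R$, and Lemma~\ref{lem:stable}.
\end{proof}

\subsection{Impossibility results: proof}

\begin{proof}[Proof of Theorem~\ref{th:imposs}]
In both parts, let $P_0$ be the law with $A=aI$ and identity noise covariance. We compare it with laws $P_v$, indexed by unit vectors $v\in\bR^d$, for which the bulk term of the likelihood ratio vanishes.

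In (i), take $A_v=aI+(a^{-1}-a)vv^\top$ and $\Sigma_v=I+(a^{-2}-1)vv^\top$. With $y_t=\langle v,x_t\rangle$, we have
\[
(ay_{t+1}-y_t)^2-(y_{t+1}-ay_t)^2=(a^2-1)(y_{t+1}^2-y_t^2).
\]
Summing over $t$ gives $dP_v/dP_0=a^T\exp(-(a^2-1)\langle v,x_T\rangle^2/2)$. In (ii), take $A_v=a(I-2vv^\top)$. Formula \eqref{eq:CX} with $\theta_1=-\theta_0=a$ gives $dP_v/dP_0=\exp(aT-a\langle v,X_T\rangle^2)$.

Let $\bar P$ be the average of $P_v$ over the sphere. In both cases, $d\bar P/dP_0$ depends only on the norm of the terminal state. The total variation distance between $\bar P$ and $P_0$ therefore equals the distance between the two laws of this norm. Up to a common scale factor, the squared norm is distributed as $\chi_{d-1}^2+g^2$ under $P_0$, and as $\chi_{d-1}^2+\varrho g^2$ under $\bar P$. Here $g$ is an independent $\mathcal N(0,1)$ variable, and $\varrho\in(0,1)$ equals $a^{-2T}$ in (i) and $e^{-2aT}$ in (ii).

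The density of $\chi_1^2$ is decreasing, so a shift by $s\ge0$ moves its law by $\bP(\chi_1^2\le s)$ in total variation. Condition on $g$ and on all but one of the squares in $\chi^2_{d-1}$. We find that the distance between $\bar P$ and $P_0$ is at most $\bP(\chi_1^2\le g^2)=1/2$.

Put $\varepsilon=\|A_v-aI\|/2$, which is $(a-a^{-1})/2$ in (i) and $a$ in (ii). Then
\[
P_0(\|\bar A-aI\|\ge\varepsilon)+\bar P(\|\bar A-aI\|<\varepsilon)\ge1/2 .
\]
If the first term is at least $1/4$, we take $A=aI$. Otherwise, $P_v(\|\bar A-A_v\|>\varepsilon)\ge1/4$ for some $v$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Known results}

\begin{theorem}[Davidson and Szarek {\cite[Theorem II.13]{DS}}]\label{th:DS}
Let $G$ be a standard $p\times q$ matrix with $p\ge q$, and let $s>0$. Each of the events $\|G\|>\sqrt p+\sqrt q+s$ and $\smin(G)<\sqrt p-\sqrt q-s$ has probability at most $e^{-s^2/2}$.
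\end{theorem}

\begin{theorem}[Oliveira \cite{Oli}]\label{th:Oli}
Let $V_1,\dots,V_b$ be i.i.d.\ positive semidefinite $p\times p$ matrices with square integrable entries. Suppose that $(\bE(u^\top V_1u)^2)^{1/2}\le h\,\bE\,u^\top V_1u$ for all $u$. With probability at least $1-\delta$,
\[
\frac1b\sum_{i=1}^bV_i\succeq\Big(1-Ch\sqrt{\frac{p+\ln(2/\delta)}{b}}\Big)\bE V_1 .
\]
\end{theorem}

We also use three facts from \cite[Chapter 2]{Tsy}.
\begin{enumerate}[(a)]
\item (Bretagnolle--Huber) The average error probability of any test between $P$ and $P'$ is at least $\frac14e^{-\KL(P\|P')}$.
\item (Fano) If $M\ge2$ laws have pairwise divergences at most $E$, then any decision rule has average error probability at least $1-(E+\ln2)/\ln M$.
\item (Varshamov--Gilbert) For $p\ge8$, the cube $\{-1,1\}^p$ contains at least $2^{p/8}$ points with pairwise Hamming distances at least $p/8$.
\end{enumerate}

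\subsection{Proofs of the auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Put $e_{4j+1}=Q^{-1/2}u$ and $e_{4j+2}=-AQ^{-1/2}u$ for $0\le j<n$, and $e_t=0$ for all other $t$. Then
\[
(Gu)_j=\langle e_{4j+1},w_{4j+1}\rangle+\langle e_{4j+2},w_{4j+2}\rangle,\qquad|e_{4j+1}|^2+|e_{4j+2}|^2=1 .
\]
For $t\in\{4j+1,4j+2\}$, write $y_j=\sum_s\langle p_{ts},w_s\rangle$, and put $p_{ts}=0$ for all other $t$. Then
\[
\langle y,Gu\rangle=\sum_{t,s}\langle p_{ts},w_s\rangle\langle e_t,w_t\rangle,\qquad\sum_{t,s}|p_{ts}|^2|e_t|^2=\bE|y|^2 .
\]
The terms with $s=t$ are independent. By the Cauchy--Schwarz inequality, their variances are at most $\kappa^2|p_{tt}|^2|e_t|^2$. A term with $s\ne t$ has variance $|p_{ts}|^2|e_t|^2$. It is uncorrelated with every other term, except the one with $s$ and $t$ interchanged. The total variance is thus at most $\max\{\kappa^2,2\}\,\bE|y|^2$.
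\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Put $\ell=\ln(1/\delta)>2$.

Suppose first that $k\le200\ell$. Let $\cV$ consist of two vectors with $\varsigma^2=\min\{1,\ell/(4D)\}$. Since $k+\ell\le201\ell$, we have $\varsigma\ge\tau$. The divergence is at most $\ell/4$. By (a), the average error probability is at least $\delta^{1/4}/4$, which exceeds $\delta$ because $\delta\le1/8$.

Now suppose that $k>200\ell$, so that $k>400$. By (c), there are at least $2^{(k-1)/8}$ unit vectors $u\in\bR^{k-1}$ with $|u-u'|^2\ge1/2$ for all distinct pairs. Put $\varphi^2=\min\{1/4,k/(200D)\}$, and let $\cV$ consist of the vectors $v=(\sqrt{1-\varphi^2},\varphi u)$. For distinct $v,v'\in\cV$,
\[
1-\langle v,v'\rangle=\varphi^2|u-u'|^2/2\in[\varphi^2/4,\,2\varphi^2].
\]
In particular $\langle v,v'\rangle\ge0$, and so $\varphi^2/4\le\varsigma(v,v')^2\le4\varphi^2$. The lower bound gives $\varsigma(v,v')\ge\tau$. The upper bound shows that all divergences are at most $k/50$. By (b), the average error probability is at least
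\[
1-\frac{k/50+\ln2}{(k-1)(\ln2)/8}>\frac12>\delta .\qedhere
\]
\end{proof}

\end{document}
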